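\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conventions}{Conventions}

\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sig}{sig}\DeclareMathOperator{\ch}{ch}
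\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\str}{str}

\title{Signature characters for general linear and\\ orthosymplectic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the signature of the contravariant form on every weight space of every simple highest weight module with real highest weight over $\gl(m|n)$ and $\osp(m|2n)$. The Borel subalgebra is arbitrary, and the weight may be atypical, singular or non-integral. The answer is given by super Kazhdan--Lusztig polynomials evaluated at $\sqrt{-1}$. We prove it by carrying signatures through super duality and odd reflections, with an explicit length function accounting for all signs.
\end{abstract}

\section{Introduction}

A simple highest weight module with real highest weight has a non-degenerate contravariant form, unique up to a scalar. Its \emph{signature character} records the signature of this form on each weight space. For reductive Lie algebras, the problem of computing signature characters goes back to Wallach \cite{Wal84} and Vogan \cite{Vog84}. Yee treated irreducible Verma modules in \cite{Yee05}. She then expressed the signature characters of simple modules of regular highest weight through signed Kazhdan--Lusztig polynomials \cite{Yee08}, and related these to the ordinary polynomials at $-q$ \cite{Yee14}. The corresponding theorem for Harish-Chandra modules underlies the unitarity algorithm of Adams, van Leeuwen, Trapa and Vogan \cite{ALTV20}. Davis and Vilonen \cite{DV22} proved it by Hodge theory.

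For Lie superalgebras the ordinary characters are understood. Brundan \cite{Bru03} conjectured a Kazhdan--Lusztig formula for $\gl(m|n)$, which was proved in \cite{CLW15} and again in \cite{BLW17}. Orthosymplectic versions for integer and half-integer weights are due to Bao and Wang \cite{BW18} and Bao \cite{Bao17}. Work on the forms has concentrated on deciding when they are definite; see \cite{Jak94} and the recent classifications \cite{Sch26,GPRZ26}. To our knowledge no general formula for their signatures has been given. The methods used for Lie algebras do not apply directly, because atypical blocks are not governed by the Weyl group and we have no Hodge theory for them.

We solve this problem for $\gl(m|n)$ and $\osp(m|2n)$. Let $L(a)$ and $M(a)$ be the simple module and the Verma module of highest weight $a-\rho$. Let $\sig M(a^+)$ be the signature character of a small positive deformation of $M(a)$. Theorem~\ref{thm:main} states that for every real $a$,
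\begin{equation}\label{eq:intro}
\sig L(a)=\sum_{b\le a} i^{\,\ell(b)-\ell(a)}\,p_{ba}(i)\,\sig M(b^+),\qquad i=\sqrt{-1}.
\end{equation}
Here the $p_{ba}(q)$ are super Kazhdan--Lusztig polynomials, which we define for all real weights as parabolic Kazhdan--Lusztig polynomials of larger rank. The function $\ell$ is a signed count of all positive roots, integral or not, corrected by a linear term. Theorem~\ref{thm:verma} gives $\sig M(b^+)$ as an explicit sum over chains of walls. Together the two theorems give the signature on any weight space as a finite sum, for every real form with a compact Cartan subalgebra (Corollary~\ref{cor:real}). We do not treat the exceptional superalgebras, or forms for which the Cartan subalgebra is not compact.

The proof follows the induction on the odd rank that Cheng, Lam and Wang \cite{CLW15} used for characters. An odd coordinate is moved to the front by odd reflections, and is then traded for many even coordinates by super duality \cite{CW08,CL10,CLW11}. The new task is to follow the forms through these steps. Super duality preserves signatures because it only exchanges two positive definite modules. An odd reflection changes the form on a simple module by a sign that depends on the module, and $\ell$ absorbs this sign. The induction starts from Lie algebras, but at weights which are singular and non-integral. We deduce that case from \cite{ALTV20}, fixing signs by translation functors, a tool also used in \cite{Yee08}.

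Section~\ref{sec:comb} introduces $\ell$ and the polynomials. Section~\ref{sec:forms} sets up the forms and states the main theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:verma} treats Verma modules and real forms.

\begin{conventions}
Algebras and modules are over $\RR$ unless stated otherwise. The signature of a form is the number of positive squares minus the number of negative squares. We set $\sgn 0=0$, and $i^x=\exp(\pi ix/2)$ for real $x$. A limit of formal series is taken coefficient by coefficient, each coefficient being eventually constant. Coxeter length is written $\len$.
\end{conventions}

\section{Combinatorics}\label{sec:comb}

\subsection{Weights and lengths}

Fix one of the types $A$, $B$, $D$. A \emph{parity sequence} is a tuple $s\in\{\pm1\}^r$. An index $j$ is even if $s_j=1$ and odd if $s_j=-1$. Let $\h^*$ have basis $\delta_1,\dots,\delta_r$, with $(\delta_j,\delta_j)=s_j$ and $(\delta_j,\delta_k)=0$ for $j\ne k$. We describe $a\in\h^*$ by its \emph{coordinates} $a_j=(a,\delta_j)$. The set $\Phi^+$ of positive roots consists of
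\begin{itemize}
\item in type $A$, the $\delta_j-\delta_k$ with $j<k$;
\item in type $D$, the $\delta_j\pm\delta_k$ with $j<k$ and the $2\delta_j$ with $j$ odd;
\item in type $B$, the roots of type $D$ and all the $\delta_j$.
\end{itemize}
The parity $|\alpha|$ is additive, and $\delta_j$ has the parity of $j$. Let $Q$ be the root lattice, and write $b\le a$ if $a-b$ is a sum of positive roots. Define $\rho$ by
\[
\rho_j=\tfrac12s_j+\sum_{k>j}s_k+\kappa,
\]
where $\kappa=-\frac12$ in type $D$ and $\kappa=0$ otherwise. Then $2(\rho,\alpha)=(\alpha,\alpha)$ for simple $\alpha$.

\begin{definition}
The \emph{length} of $a\in\h^*$ is
\begin{equation}\label{eq:length}
\ell(a)=\frac12\sum_{\alpha\in\Phi^+}(-1)^{|\alpha|}\sgn(a,\alpha)-\sum_{j\text{ odd}}a_j .
\end{equation}
\end{definition}

We use two operations on parity sequences. For $N\ge1$ and $|y|\le N$, let $[y]_N$ be the decreasing list of the elements of $(y+\ZZ)\cap[-N,N]$ other than $y$. If $s_1=-1$ and $|a_1|\le N$, put
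\[
a^\sharp=([a_1]_N,a_2,\dots,a_r).
\]
This is a weight for $s^\sharp=(1,\dots,1,s_2,\dots,s_r)$.

Next suppose $s_j=-s_{j+1}$, and let $\alpha=\delta_j-\delta_{j+1}$. Let $s'$ be obtained by exchanging $s_j$ and $s_{j+1}$. We identify the weights for $s$ and $s'$ by exchanging $\delta_j$ and $\delta_{j+1}$. Then the positive roots for $s'$ are those for $s$ with $\alpha$ replaced by $-\alpha$, and $\rho'=\rho+\alpha$. Put
\[
a'=\begin{cases}a+\alpha&\text{if }(a,\alpha)=0,\\ a&\text{otherwise.}\end{cases}
\]
Primes will mark objects attached to $s'$.

\begin{lemma}\label{lem:length}
\begin{enumerate}
\item[(i)] Let $s_1=-1$. The difference $\ell(b^\sharp)-\ell(b)$ is the same for all $b\in a+Q$ with coordinates in $[-N,N]$.
\item[(ii)] Let $s_j=-s_{j+1}$ and $\alpha=\delta_j-\delta_{j+1}$. If $(b,\alpha)\ne0$ then $\ell'(b')=\ell(b)+\sgn(b,\alpha)$. If $(b,\alpha)=0$ then $\ell'(b')=\ell(b+\alpha)=\ell(b)+s_{j+1}$.
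\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $I=(a_1+\ZZ)\cap[-N,N]$ and $\varphi(z)=\frac12\sum_{x\in I}\sgn(x-z)$. For $|z|\le N$, the number $\varphi(z)+z$ depends only on $z+\ZZ$. In $\ell(b^\sharp)$, write each sum over $I\setminus\{b_1\}$ as a sum over $I$ minus the term at $b_1$. In types $B$ and $D$ we use
\[
\frac12\sum_{\substack{x,x'\in I\setminus\{b_1\}\\x<x'}}\sgn(x+x')=\text{const}-\varphi(-b_1)+\frac12\sgn(2b_1).
\]
The terms at $b_1$ reproduce the contribution to $\ell(b)$ of the roots involving $\delta_1$. So, up to a constant, $\ell(b^\sharp)-\ell(b)$ equals
\[
b_1+\sum_{k>1}s_k\varphi(b_k)\qquad\text{or}\qquad b_1-\varphi(-b_1)+\sum_{k>1}s_k\bigl(\varphi(b_k)+\varphi(-b_k)\bigr),
\]
in type $A$ or in types $B,D$ respectively. The second expression is constant. The first is $-\sum_ks_kb_k$ plus a constant, and this is constant on $a+Q$ in type $A$.

(ii) The first claim holds because only the term of $\alpha$ changes. On $\alpha^\perp$ we have $\ell=\ell'$ and $b_j=b_{j+1}$. There the roots other than $\alpha$ that involve $\delta_j$ or $\delta_{j+1}$ cancel in pairs in \eqref{eq:length}, with $\delta_j+\delta_{j+1}$ cancelling the root $2\delta_j$ or $2\delta_{j+1}$. Thus only the linear term changes when we add $\alpha$, and it changes by $s_{j+1}$.
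\end{proof}

\subsection{Kazhdan--Lusztig polynomials}\label{sub:KL}

In this subsection all indices are even. For $u\in\h^*$, let $W_u$ be the integral Weyl group, generated by the reflections in the roots $\alpha$ with $(u,\alpha^\vee)\in\ZZ$. It is a Coxeter group with respect to the positive such roots. Let $\xi$ be the antidominant element of $W_uu$, and let $S$ be its stabilizer. Write $u=x\xi$ and $v=y\xi$ with $x,y$ of minimal length, and put
\begin{equation}\label{eq:p}
p_{vu}(q)=(-q)^{\len x-\len y}\sum_{z\in S}(-1)^{\len z}P_{yz,x}(q^{-2}).
\end{equation}
Here the $P$ are the Kazhdan--Lusztig polynomials of $W_u$ \cite{KL79}. Put $p_{vu}=0$ if $v\notin W_uu$. Up to normalization these are parabolic polynomials in the sense of \cite{Deo87}.

Consider the Hecke algebra of $W_u$, with $(H_\tau-q)(H_\tau+q^{-1})=0$ for simple $\tau$. Its Kazhdan--Lusztig basis is $C_x=\sum_y(-q)^{\len x-\len y}P_{y,x}(q^{-2})H_y$. It surjects onto a left module $\cM$ with basis $\{M_v\mid v\in W_u\xi\}$, by $H_{yz}\mapsto q^{\len z}M_{y\xi}$ for $y$ minimal and $z\in S$. The image of $C_x$ is $L_{x\xi}=\sum_vp_{v,x\xi}M_v$ if $x$ is minimal, and zero otherwise. By the inversion formula \cite[Theorem 3.1]{KL79},
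\begin{equation}\label{eq:d}
M_u=\sum_vd_{vu}(q)L_v,\qquad d_{vu}(q)=q^{\len x-\len y}P_{w_0x,w_0y}(q^{-2}),
\end{equation}
where $w_0$ is the longest element of $W_u$.

Let $\tau_k$ exchange the coordinates $k$ and $k+1$. Call $k$ a \emph{descent} of $v$ if $v_k-v_{k+1}\in\ZZ_{>0}$. If $\tau_k\in W_u$, let $\cM_k$ be the $(-q^{-1})$-eigenspace of $H_{\tau_k}$. It has as a basis the $L_v$ with $k$ a descent of $v$. We will use the following properties.
\begin{enumerate}
\item[(P1)] Let $k$ be a descent of $u$. Then $p_{vu}=0$ if $v_k=v_{k+1}$, and $p_{\tau_kv,u}=-qp_{vu}$ if $k$ is a descent of $v$.
\item[(P2)] If $u_k-u_{k+1}\notin\ZZ$ then $p_{\tau_kv,\tau_ku}=p_{vu}$.
\item[(P3)] Let $\tau_k\in W_u$, and suppose $k+1$ is a descent of $v$ and $k$ is not. Put $v^*=\tau_kv$ if $v_k\le v_{k+2}$, and $v^*=\tau_{k+1}v$ otherwise. Then $k$ is a descent of $v^*$, $k+1$ is not, and
\[
(H_{\tau_k}-q)L_v\equiv L_{v^*}\pmod{\cM_{k+1}}.
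\]
\end{enumerate}
Property (P1) restates $L_u\in\cM_k$. For (P2), conjugation by $\tau_k$ is an isomorphism of Coxeter systems $W_u\to W_{\tau_ku}$. Property (P3) follows from the multiplication rule for the $C_x$ \cite[(2.3.a), (2.3.e)]{KL79}. The map $v\mapsto v^*$ is the star operation on minimal coset representatives, so it is injective.

\begin{lemma}\label{lem:delete}
Suppose $u_j=v_j$ whenever $\max(|u_j|,|v_j|)>N$. Let $u^\circ,v^\circ$ be obtained by deleting these coordinates. Then $p_{vu}=p_{v^\circ u^\circ}$.
\end{lemma}

\begin{proof}
Call a coordinate small if it lies in $[-N,N]$. Let $u^\infty$ be obtained from $u$ by replacing the small coordinates by zero. This operation commutes with $W_u$ and preserves antidominance. Hence the stabilizer of $\xi^\infty$ is a standard parabolic subgroup $W'\times W^\circ$. Here $W'$ fixes $\xi$, and $W^\circ$ is the integral Weyl group of the small coordinates of $\xi$.

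If $v^\circ\in W_{u^\circ}u^\circ$ then $v\in W_uu$, so we may assume $v\in W_uu$. Then $x\xi^\infty=y\xi^\infty$. Thus $x=gx^\circ$ and $y=gy^\circ$, where $x^\circ,y^\circ\in W^\circ$ and $g$ is minimal in its coset of $W'\times W^\circ$. For $z\in S$ we have $P_{gy^\circ z,gx^\circ}=P_{y^\circ z,x^\circ}$, which vanishes unless $z\in W^\circ$. Conjugation by $g$ identifies the Coxeter groups $W^\circ$ and $W_{u^\circ}$. The claim now follows from \eqref{eq:p}.
\end{proof}

\subsection{Super Kazhdan--Lusztig polynomials}

Let $s$ be arbitrary again. If all coordinates of $a$ lie in $[-N,N]$, let $a^N$ be obtained by replacing every odd coordinate $a_j$ by the block $[a_j]_N$. We regard $a^N$ as a weight of the same type with all indices even.

\begin{definition}\label{def:super}
If $b\in a+\ZZ^r$, put $p_{ba}=p_{b^Na^N}$, for any $N\ge1$ such that all coordinates of $a$ and $b$ lie in $[-N,N]$. Otherwise put $p_{ba}=0$.
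\end{definition}

This is independent of $N$ by Lemma~\ref{lem:delete}. Consider the linear map sending all basis vectors of the $j$th block to $\delta_j$. It takes positive roots to positive roots or zero, and it takes $a^N-b^N$ to $a-b$. So $p_{ba}=0$ unless $b\le a$. Clearly $p_{aa}=1$.

\begin{remark}
In type $A$, for integral weights, this is the way in which \cite{BLW17} expresses Brundan's polynomials through ordinary ones, up to normalization. We use only Definition~\ref{def:super}. The next proposition is the analogue for our polynomials of the comparison of adjacent Fock spaces in \cite[Section 5]{CLW15}.
\end{remark}

For $s_j=-s_{j+1}$ and $\alpha=\delta_j-\delta_{j+1}$, put
\begin{equation}\label{eq:ptilde}
\tilde p_{ba}=\begin{cases}p_{ba}+q\,p_{b+\alpha,a}&\text{if }(b,\alpha)=0,\\p_{ba}&\text{otherwise.}\end{cases}
\end{equation}
Define $\tilde p'$ in the same way from $s'$ and $-\alpha$.

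\begin{proposition}\label{prop:oddp}
We have $\tilde p'_{b'a'}=\tilde p_{ba}$.
\end{proposition}

\begin{proof}
By symmetry assume $(s_j,s_{j+1})=(1,-1)$. Then adding $\alpha$ raises both $b_j$ and $b_{j+1}$ by $1$. We may assume $b\in a+\ZZ^r$. If $a_j-a_{j+1}\notin\ZZ$, the claim follows by repeated use of (P2).

Otherwise take $N$ large, and put $I=(a_j+\ZZ)\cap[-N,N]$ and $K=|I|$. The entries $(a_j,[a_{j+1}]_N)$ occupy $K$ consecutive positions of $a^N$, which we now number $1,\dots,K$. Restricted to the Hecke algebra of $S_K$, the module $\cM$ is a direct sum of modules of the same kind for $\gl_K$, one for each $S_K$-orbit. Let $\{B_v\}$ be the union of their Kazhdan--Lusztig bases, and write $L_u=\sum_vc_{vu}B_v$. For $k<K$, the $B_v$ with descent $k$ also form a basis of $\cM_k$. Hence
\begin{equation}\label{eq:desc}
c_{vu}\ne0\ \Longrightarrow\ \text{every descent $k<K$ of $u$ is a descent of $v$.}
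\end{equation}
Property (P3) holds for both bases. Suppose that $u^*$ and $v^*$ are defined for some $k\le K-2$. Apply $H_{\tau_k}-q$ to $L_u=\sum_wc_{wu}B_w$, and reduce modulo $\cM_{k+1}$. By \eqref{eq:desc} every $w$ that occurs has descent $k+1$, and the terms that also have descent $k$ disappear. We obtain $c_{v^*u^*}=c_{vu}$.

Apply the star operations for $k=1,\dots,K-2$ in turn to a list $(x,[y]_N)$. The entry $x$ moves right until it stands just before the least entry $z\ge x$ of $[y]_N$. After that, $z$ moves to the end. The result is $([y]_N,x)$ if $x\ne y$, and $([x+1]_N,x+1)$ if $x=y$. So these operations take $a^N$ to $a'^N$ and $b^N$ to $b'^N$. Therefore $c_{b^Na^N}=c_{b'^Na'^N}$.

It remains to show that $c_{b^Na^N}=\tilde p_{ba}$. By \eqref{eq:desc}, only those $v$ that decrease strictly in positions $2,\dots,K$ occur in $L_{a^N}$. If $b_j\ne b_{j+1}$, then $b^N$ is the only such element of its $S_K$-orbit, so $p_{ba}=c_{b^Na^N}$. If $b_j=b_{j+1}=x$, the orbit contains one such element $v(z)$ for each $z\in I$, with entries $(z,[z]_N)$. The corresponding Schubert varieties are smooth, being preimages of linear subspaces of $\mathbb P^{K-1}$. So the coefficient of $M_{v(x)}$ in $B_{v(z)}$ is $(-q)^{z-x}$ for $z\ge x$, and zero otherwise. Hence
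\[
p_{ba}=\sum_{z\ge x}(-q)^{z-x}c_{v(z),a^N},
\]
which gives $c_{b^Na^N}=p_{ba}+qp_{b+\alpha,a}$. The same argument with the lists $([z]_N,z)$ and $z\le x$ gives $c_{b'^Na'^N}=\tilde p'_{b'a'}$.
\end{proof}

\section{Contravariant forms}\label{sec:forms}

\subsection{Set up}

Let $V$ be the superspace with basis $v_1,\dots,v_r$ in type $A$. In types $B$ and $D$ add vectors $v_{-1},\dots,v_{-r}$, and in type $B$ add an even vector $v_0$. The vector $v_{\pm j}$ has the parity of $j$ and weight $\pm\delta_j$. In type $A$ let $\g=\g_s=\gl(V)$. Otherwise let $\g=\osp(V)$, for the supersymmetric form with $B(v_j,v_{-j})=1$ for $j>0$, with $B(v_0,v_0)=1$, and with the remaining pairings determined by weights and supersymmetry. The positive roots $\Phi^+$ define a Borel subalgebra. Up to automorphisms, these give all Borel subalgebras of all the algebras $\gl(m|n)$ and $\osp(m|2n)$.

Give $V$ the symmetric form for which the basis is orthogonal, with
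\[
\langle v_j,v_j\rangle=s_j\quad(j>0),\qquad\langle v_j,v_j\rangle=1\quad(j\le0).
\]
Let $x^\dagger$ be the adjoint of $x$, formed without any sign rule. Then $[x,y]^\dagger=[y^\dagger,x^\dagger]$. To see that $\dagger$ preserves $\osp(V)$, write $B(u,w)=\langle u,Jw\rangle$, and let $P$ be the parity operator. Then $J^2=1$ and $JP=PJ$. The algebra $\osp(V)$ is defined by $x^\dagger=-P^{|x|}JxJ$, and this condition is stable under $\dagger$. Note that $\dagger$ does not depend on the order of the indices. It is also compatible with the inclusions obtained by adding indices.

For $\alpha\in\Phi^+$ choose a root vector $e_\alpha$, and put $f_\alpha=e_\alpha^\dagger$. Let $h_\alpha\in\h$ represent $(-,\alpha)$. Then $[e_\alpha,f_\alpha]$ is a positive multiple of $\eta_\alpha h_\alpha$, where
\begin{equation}\label{eq:eta}
\eta_\alpha=\begin{cases}s_k&\text{if }\alpha=\delta_j-\delta_k,\\1&\text{otherwise.}\end{cases}
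\end{equation}
To check this, compute the norm of $f_\alpha v_j$, where $j$ is the least index occurring in $\alpha$.

A symmetric form on a weight module $X$ is \emph{contravariant} if $\langle xu,w\rangle=\langle u,x^\dagger w\rangle$. Its signature character is $\sig X=\sum_\mu\sig(X_\mu)e^\mu$. Let $M(a)$ be the Verma module of highest weight $a-\rho$, and let $L(a)$ be its simple quotient. We give them the contravariant forms for which the highest weight vector has norm $1$.

A \emph{wall} is a pair $(\alpha,k)$, where $\alpha\in\Phi^+$, $\alpha/2\notin\Phi^+$ and $k\in\ZZ_{>0}$. We require $k$ to be odd if $\alpha$ is odd, and $k=1$ if $\alpha$ is isotropic. The weight $a$ \emph{lies on} this wall if $2(a,\alpha)=k(\alpha,\alpha)$. The determinant of the form on each weight space of $M(a)$ is a non-zero constant times a product of powers of equations of walls \cite[Chapter 10]{Mus12}. Put
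\[
\cC=\{\eps\in\h^*\mid\eps_1>\dots>\eps_r>0\},
\]
so that $(\eps,\alpha)>0$ for $\eps\in\cC$ and $\alpha\in\Phi^+$. By the determinant formula, the limits
\[
\sig M(a^\pm)=\lim_{\eps\to0,\ \eps\in\cC}e^{\mp\eps}\sig M(a\pm\eps)
\]
exist. Each direction $\eps\in\cC$ defines a Jantzen filtration $M(a)^j$, whose layers carry non-degenerate contravariant forms. By \cite[Proposition 3.3]{Vog84},
\begin{equation}\label{eq:vogan}
\sig M(a^\pm)=\sum_{j\ge0}(\pm1)^j\sig\bigl(M(a)^j/M(a)^{j+1}\bigr).
\end{equation}
We also need the sum formula \cite[Theorem 10.3.1]{Mus12}. It expresses $\sum_{j>0}\ch M(a)^j$ as a sum over the walls $(\alpha,k)$ through $a$. A non-isotropic wall contributes $\ch M(a-k\alpha)$, and an isotropic wall contributes $\ch M(a-\alpha)/(1+e^{-\alpha})$.

\subsection{Weights on one wall}

Call $a$ \emph{$\alpha$-generic} if $(a,\beta)\notin\QQ$ for every root $\beta$ not proportional to $\alpha$.

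\begin{lemma}\label{lem:wall}
Let $a$ be $\alpha$-generic and lie on the wall $(\alpha,k)$. Put $b=a-k\alpha$.
\begin{enumerate}
\item[(i)] There is a sign $\theta(a)$ such that $\sig M(a^\pm)=\sig L(a)\pm\theta(a)\sig L(b)$. If $\alpha$ is not isotropic, then $M(b)$ is simple.
\item[(ii)] If $\alpha=\delta_j-\delta_{j+1}$, or if $r=1$, then
\begin{equation}\label{eq:theta}
\theta(a)=(-1)^{(\ell(a)-\ell(b)-1)/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:vogan} it suffices to show that $M(a)^1\cong L(b)$ and $M(a)^2=0$. If $\alpha$ is not isotropic, then $b$ lies on no wall, and the sum formula gives the claim. Let $\alpha$ be isotropic, and put $\chi_j=\ch M(a-j\alpha)/(1+e^{-\alpha})$. Then $\ch M(a)=\chi_0+\chi_1$ and $\sum_{j>0}\ch M(a)^j=\chi_1$. So $\ch L(a)\ge\chi_0$ coefficientwise, and likewise $\ch L(b)\ge\chi_1$. Since $L(b)$ occurs in $M(a)^1$, the claim follows.

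(ii) Here $\alpha$ is simple, so $\theta(a)$ is the sign of the norm of $f_\alpha^kv$ in $M(a+\eps)$, for small $\eps\in\cC$ and $v$ the highest weight vector. Put $\lambda=a+\eps-\rho$. Up to positive factors, the ratio of the norms of $f_\alpha^hv$ and $f_\alpha^{h-1}v$ is
\[
\eta_\alpha\bigl((\lambda,\alpha)-\tfrac{h-1}2(\alpha,\alpha)\bigr),
\]
unless $\alpha$ is odd and $h$ is even, in which case it is $-\eta_\alpha(\alpha,\alpha)$. This gives the second row of the following table.
\[
\begin{array}{c|ccccc}
\alpha&\text{isotropic}&(\alpha,\alpha)>0&\delta_j-\delta_{j+1},\ j,j+1\text{ odd}&2\delta_1&\delta_1\text{ odd}\\\hline
\theta(a)&s_{j+1}&1&-1&(-1)^{k-1}&(-1)^{(k-1)/2}\\
\ell(a)-\ell(b)&s_{j+1}&1&-1&2k-1&k
\end{array}
\]
The first entry of the last row is Lemma~\ref{lem:length}(ii). In the other cases the reflection in $\alpha$ permutes the positive roots not proportional to $\alpha$, and the entry is read off from \eqref{eq:length}.
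\end{proof}

\subsection{The signature formula}

Normalize the signature characters by
\[
\bL(a)=i^{\ell(a)}\sig L(a),\qquad\bM(a)=i^{\ell(a)}\sig M(a^+).
\]

\begin{theorem}\label{thm:main}
For every type, every parity sequence and every $a\in\h^*$,
\[
\bL(a)=\sum_{b\le a}p_{ba}(i)\,\bM(b).
\]
\end{theorem}

This is \eqref{eq:intro}. Only finitely many $b$ contribute to a given weight space. The proof rests on three statements about a fixed type, which occupy the next section.
\begin{enumerate}
\item[(S1)] The theorem holds if all indices are even.
\item[(S2)] If $s_1=-1$ and the theorem holds for $(1^K,s_2,\dots,s_r)$ for all $K\ge1$, then it holds for $s$.
\item[(S3)] If $s_j=-s_{j+1}$, then the theorem holds for $s$ if and only if it holds for $s'$.
\end{enumerate}
These imply the theorem by induction on the number of odd indices. Indeed, (S3) moves the first odd index to the front, and (S2) removes it.

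\section{Proof of the signature formula}\label{sec:proof}

\subsection{Lie algebras}

In this subsection all indices are even. Then $\g$ is split reductive, and its finite-dimensional simple weight modules have positive definite contravariant forms.

Let $X$ be a module of finite length in category $\mathcal O$ with a non-degenerate contravariant form. A simple submodule $Y$ is either non-degenerate or isotropic. Passing to $Y^\perp$ or to $Y^\perp/Y$, we see by induction that $\sig X$ is an integer combination of the $\sig L(b)$ for its composition factors $L(b)$. The coefficients are unique, since the $\sig L(b)$ are linearly independent.

We use the following theorem \cite[Theorem 20.6]{ALTV20}; see also \cite[Corollary 1.6]{DV22}. Let $I(\Gamma)$ be a standard module for a real reductive group, with real infinitesimal character and irreducible quotient $J(\Gamma)$. Scaling the continuous parameter gives a family of $c$-invariant Hermitian forms, that is, forms invariant under a compact form of the complexified Lie algebra. The $j$th Jantzen layer of this family is an orthogonal sum of modules $J(\Xi)$. Their multiplicities are the coefficients of the Lusztig--Vogan multiplicity polynomials \cite{BB93}. On each copy of $J(\Xi)$, the form is the canonical $c$-invariant form multiplied by
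\begin{equation}\label{eq:ALTV}
(-1)^{(l(\Gamma)-l(\Xi)-j)/2}\,(-1)^{(l_o(\Xi)-l_o(\Gamma))/2}.
\end{equation}
Here $l$ is the integral length and $l_o$ is the orientation number. All we need about the second factor is that it is a product of a sign depending on $\Gamma$ and a sign depending on $\Xi$.

\begin{lemma}\label{lem:ALTV}
Let $\xi$ be antidominant, with $(\xi,\alpha)\ne0$ for all roots $\alpha$. There are non-zero scalars $\gamma(b)$, for $b\in W_\xi\xi$, such that for all $a\in W_\xi\xi$,
\begin{equation}\label{eq:gamma}
\bM(a)=\sum_b\gamma(a)\gamma(b)^{-1}d_{ba}(i)\,\bL(b).
\end{equation}
\end{lemma}

\begin{proof}
The centre of $\g$ plays no role, and we ignore it. Choose $\Lambda\in\xi+Q$ dominant, regular, and so large that $b+\Lambda\in\cC$ for all $b\in W_\xi\xi$. Let $\cL(X)$ be the space of $\operatorname{ad}\g$-finite linear maps $M(\Lambda)\to X$. After complexification this is a Harish-Chandra module for the complex adjoint group, regarded as a real group.

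We recall the standard dictionary \cite{BG80}, \cite[Kapitel 6]{Jan83}. The functor $\cL$ is exact, and it takes the $L(b)$ to pairwise non-isomorphic irreducible modules. It takes the dual of $M(b)$ to the principal series with discrete parameter $b-\Lambda$ and continuous parameter $b+\Lambda$. It takes $M(b)$ to the corresponding standard module with irreducible quotient $\cL(L(b))$. The integral length of this module for $b=y\xi$ is $\len y$, up to a constant. The Lusztig--Vogan multiplicity of $\cL(L(b))$ in the $j$th layer of $\cL(M(a))$ is the coefficient of $q^j$ in $d_{ba}$.

Let $X$ have a contravariant form, and let $\phi,\psi\in\cL(X)$. The bilinear form $(u,w)\mapsto\langle\phi u,\psi w\rangle$ on $M(\Lambda)$ generates a finite-dimensional $\g$-module. Its invariant component is a scalar multiple of the form on $M(\Lambda)$, and we call the scalar $\langle\phi,\psi\rangle$. This symmetric form on $\cL(X)$ is contravariant for the left action. It is contravariant for the right action because the invariant projection kills the image of $\g$. So its Hermitian extension is $c$-invariant.

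The multiplicity space of a finite-dimensional simple module $E$ in $\cL(X)$ is $\operatorname{Hom}_\g(M(\Lambda),X\otimes E^*)$. Since $\Lambda$ is dominant, this is the $(\Lambda-\rho)$-weight space of the block component of $X\otimes E^*$ containing $L(\Lambda)$. On it, our form is a positive multiple of the restriction of the product form. This space is an orthogonal summand of a weight space of $X\otimes E^*$. Hence $\cL$ preserves non-degeneracy and orthogonal complements. When $X$ and $\Lambda$ are deformed together, the summand varies analytically, so $\cL$ also preserves Jantzen layers with their forms.

Now deform both $a$ and $\Lambda$ in the direction $a+\Lambda\in\cC$. This fixes the discrete parameter and scales the continuous one. The general member of the family is irreducible, so our forms agree with those of \cite{ALTV20} up to an analytic factor, which is non-zero at the origin. Its sign is the sign by which the two forms on $\cL(L(a))$ differ. Therefore \eqref{eq:ALTV} and \eqref{eq:vogan} give signs $\sigma(b)$ such that
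\[
\sig M(a^+)=\sum_b\sigma(a)\sigma(b)\,i^{\len y-\len x}d_{ba}(i)\sig L(b)\qquad(a=x\xi,\ b=y\xi).
\]
Take $\gamma(b)=\sigma(b)i^{\ell(b)-\len y}$.
\end{proof}

\begin{proposition}
Statement \textup{(S1)} holds.
\end{proposition}

\begin{proof}
Let $\xi$ be as in Lemma~\ref{lem:ALTV}. Let $\pi$ be an integral weight such that $\bar\xi=\xi+\pi$ is antidominant for $W_\xi$. For $b=y\xi$ put $\bar b=y\bar\xi$, and
\[
z(b)=\#\{\alpha\in\Phi^+\mid(b,\alpha)>0=(\bar b,\alpha)\},\qquad n(b)=\#\{\alpha\in\Phi^+\mid(b,\alpha)>0>(\bar b,\alpha)\}.
\]
Thus $z(b)=0$ exactly when $y$ is minimal in its coset of the stabilizer of $\bar\xi$. Let $E$ be the simple module with extremal weight $\pi$, and let $T$ be the associated translation functor. Then $TM(b)=M(\bar b)$. Also $TL(b)$ is $L(\bar b)$ if $z(b)=0$, and zero otherwise \cite[Kapitel 2]{Jan79}. The functor $T$ acts on signature characters: multiply by $\ch E$, expand in the $\sig L$, and keep the terms from the orbit of $\bar\xi$.

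The summand of $M(b+t\eps)\otimes E$ that deforms $M(\bar b)$ is $M(\bar b+t\eps)$. By Jantzen's determinant formula \cite[\S5]{Jan74}, which telescopes for an extremal weight, its form is the standard one multiplied by a positive constant and by
\begin{equation}\label{eq:jantzen}
\prod_{\alpha\in\Phi^+,\ (\bar b-b,\alpha)<0}\frac{(\bar b+t\eps,\alpha)}{(b+t\eps,\alpha)}.
\end{equation}
For $\eps\in\cC$ and small $t>0$ this has sign $(-1)^{n(b)}$. If $z(b)=0$, it is also non-zero at $t=0$.

The number of positive roots on which $b$ and $\bar b$ have opposite signs does not depend on $y$. Nor does the number of positive roots on which $\bar b$ vanishes. Hence $\ell(b)-\ell(\bar b)=2n(b)+z(b)+\text{const}$. So there is a constant $c\ne0$ such that
\begin{equation}\label{eq:T}
T\bM(b)=c\,i^{z(b)}\bM(\bar b),\qquad T\bL(b)=\begin{cases}c\,\bL(\bar b)&\text{if }z(b)=0,\\0&\text{otherwise.}\end{cases}
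\end{equation}

Let $a=x\xi$ and $b=x\tau\xi$, where $\tau$ is simple in $W_\xi$ and $x\tau<x$. We can choose $\pi$ so that $\bar\xi$ has stabilizer $\{1,\tau\}$. Indeed, coroots are primitive in the coroot lattice, so some $\pi$ makes $\bar\xi$ fixed by $\tau$. We then add a large $\tau$-fixed integral weight that is negative on the other simple roots of $W_\xi$. Now $z(a)=1$, $z(b)=0$ and $d_{ba}=q$. Apply $T$ to \eqref{eq:gamma}, and compare the coefficients of $\bL(\bar a)$. We get $ci=c\gamma(a)\gamma(b)^{-1}i$. Hence $\gamma$ is constant, and
\[
\bM(a)=\sum_bd_{ba}(i)\bL(b)
\]
for regular $a$.

Every antidominant weight has the form $\bar\xi$ for some regular $\xi$. Apply \eqref{eq:T} to the last identity with $z(a)=0$. By \eqref{eq:d}, this gives the same identity for $\bar a$. Inverting the matrix $(d_{ba})$ proves (S1).
\end{proof}

\subsection{Super duality}

Let $s=(-1,s^\circ)$ and $s^\sharp=(1^K,s^\circ)$, and fix $c\in\RR$. Call a weight $v$ for $s^\sharp$ \emph{polynomial of shape $\nu$} if the first $K$ coordinates of $v-\rho$ are $c-\nu_K,\dots,c-\nu_1$, for a partition $\nu$. If $\nu$ is the column $(1^k)$, define a weight $v^\flat$ for $s$ as follows. Its last $r-1$ coordinates are those of $v$, and $\delta_1$ occurs in $v^\flat-\rho$ with coefficient $-c-k$.

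Let $\chi_\nu$ be the character of the $\gl_K$-module $S_\nu(\RR^{K*})$, twisted by $c$ times the trace. For series $F_\nu$ in the weights for $s^\circ$, put
\[
\Pi\Bigl(\sum_\nu\chi_\nu F_\nu\Bigr)=\sum_{k=0}^Ke^{-(c+k)\delta_1}F_{(1^k)}.
\]
For a series in the weights for $s$, let $[\,\cdot\,]_K$ keep the terms in which the coefficient of $\delta_1$ is at least $-c-K$.

\begin{proposition}\label{prop:SD}
Let $v$ be polynomial of shape $\nu$. Then $\Pi\sig L(v)=[\sig L(v^\flat)]_K$ if $\nu$ is a column, and $\Pi\sig L(v)=0$ otherwise.
\end{proposition}

\begin{proof}
As in \cite{CL10,CLW11}, we use an algebra that contains both $\g_s$ and $\g_{s^\sharp}$. Let $\tilde\g$ be the algebra for $(1^K,-1,s^\circ)$, and let $U$ be the span of its first $K+1$ basis vectors $v_j$. The identity of $\gl(U)$ defines a grading
\[
\tilde\g=\mathfrak u^-\oplus(\gl(U)\oplus\g_{s^\circ})\oplus\mathfrak u.
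\]
As a $\gl(U)$-module, $\mathfrak u^-$ is a sum of summands of tensor powers of $U^*$. The analogous statement holds for $\gl_K\subset\g_{s^\sharp}$. So every $\gl_K$-constituent of $L(v)$ has a shape containing $\nu$. This proves the second claim.

Now let $\nu=(1^k)$. The module $U^*$ has a positive definite contravariant form: in types $B$ and $D$ it is spanned by vectors $v_{-j}$, and $\dagger$ is the same on $\gl(U)$ in all types. So the tensor powers of $U^*$ are positive definite as well. They are direct sums of the pairwise non-isomorphic, absolutely simple modules $S_\mu(U^*)$, for hook partitions $\mu$ \cite{Ser85,BR87}. Let $Y_\mu$ be $S_\mu(U^*)$ twisted by $c\cdot\str$.

Let $L^\circ$ be the simple $\g_{s^\circ}$-module labelled by the last $r-1$ coordinates of $v$. Let $\tilde L$ be the simple highest weight $\tilde\g$-module with top graded piece $Y_{(1^k)}\boxtimes L^\circ$. Normalize its form to be the product form on this piece. There is an orthogonal decomposition
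\[
\tilde L=\bigoplus_\mu Y_\mu\otimes X_\mu.
\]
Here $X_\mu$ is graded by the weights for $s^\circ$ and carries a symmetric form, and each summand has the product form.

Give the basis vectors of $U^*$ even degree or odd degree one, according to their parity. Consider the part of $\tilde L$ of odd degree zero, and the part of even degree zero. Each is an extreme eigenspace of an element of the Cartan subalgebra. By the PBW theorem, each is therefore simple over the centralizer of that element. The first is thus a simple $\g_{s^\sharp}$-module. The second is a simple $\g_s$-module, since $\gl_K$ acts on it by a character. Their intersections with the top piece show that they are $L(v)$ and $L(v^\flat)$, with highest weight vectors of positive norm.

The part of $S_\mu(U^*)$ of odd degree zero is $S_\mu(\RR^{K*})$. Its part of even degree zero is a line if $\mu$ is a column, and zero otherwise. The forms on the $Y_\mu$ are positive definite. Hence
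\[
\sig L(v)=\sum_\mu\chi_\mu\sig X_\mu,\qquad\sig L(v^\flat)=\sum_{h\ge0}e^{-(c+h)\delta_1}\sig X_{(1^h)}.\qedhere
\]
\end{proof}

\begin{proposition}
Statement \textup{(S2)} holds.
\end{proposition}

\begin{proof}
Fix $a$ and a weight $a_0\le a$. We compare the coefficients of $e^{a_0-\rho}$ in the theorem. Choose $N\geq1$ so that every $b$ with $a_0\le b\le a$ has coordinates in $[-N,N]$. Put
\[
I=(a_1+\ZZ)\cap[-N,N],\qquad K=|I|-1,\qquad c=\min I-\rho_1 .
\]
For $b_1\in I$, the weight $b^\sharp$ is polynomial of shape $(1^k)$ with $k=b_1-\min I$, and $(b^\sharp)^\flat=b$.

Apply the theorem for $s^\sharp$ to $u=a^\sharp$. By (P1), it reads
\begin{equation}\label{eq:parabolic}
\bL(u)=\sum_vp_{vu}(i)\bN(v),\qquad\bN(v)=\sum_{w\in S_K}(-i)^{\len w}\bM(wv),
\end{equation}
where $v\le u$ decreases strictly in its first $K$ coordinates. Such a $v$ is polynomial, because its first coordinate is at most that of $u$. Since $S_K$ permutes the positive roots outside $\gl_K$, we have $\ell(wv)=\ell(v)-\len w$. Thus
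\[
\bN(v)=i^{\ell(v)}\sum_w(-1)^{\len w}\sig M((wv)^+).
\]

Take $\eps\in\cC$, and let $\eps^\sharp$ be obtained by repeating its first coordinate $K$ times. Put $v_t=v+t\eps^\sharp$. For all but countably many $t>0$, every root outside $\gl_K$ has irrational pairing with $v_t$. For such $t$, the integral Weyl group in Definition~\ref{def:super} is a product of symmetric groups, one for $\gl_K$ and one for each block. The weight is dominant and regular for each of them. Hence $p_{wv_t,v_t}=(-q)^{\len w}$ for $w\in S_K$, and all other polynomials $p_{v',v_t}$ vanish. The theorem for $s^\sharp$ now gives
\[
\sig L(v_t)=\sum_w(-1)^{\len w}\sig M((wv_t)^+).
\]
Since $\eps^\sharp$ lies in the closure of the cone for $s^\sharp$, we conclude that
\[
\bN(v)=i^{\ell(v)}\lim_{t\to0^+}e^{-t\eps^\sharp}\sig L(v_t),
\]
with $t$ avoiding a countable set.

Apply Proposition~\ref{prop:SD} to $v_t$, with $c+t\eps_1$ in place of $c$. If the shape of $v$ is not a column, we get $\Pi\bN(v)=0$. Otherwise $v=b^\sharp$ for some $b$, and $v_t^\flat=b+t\eps$. For general $t$ the module $M(b+t\eps)$ is simple, so
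\[
\Pi\bN(b^\sharp)=i^{\ell(b^\sharp)}[\sig M(b^+)]_K.
\]
Applying $\Pi$ to \eqref{eq:parabolic} therefore gives
\[
[\sig L(a)]_K=\sum_{b:\ b_1\in I}i^{\ell(b^\sharp)-\ell(a^\sharp)}p_{b^\sharp a^\sharp}(i)\,[\sig M(b^+)]_K.
\]
Collapsing the first block shows that $b^\sharp\le a^\sharp$ implies $b\le a$. So only the $b$ with $a_0\le b\le a$ contribute to the coefficient of $e^{a_0-\rho}$. For these $b$ we have $p_{b^\sharp a^\sharp}=p_{ba}$, because $(b^\sharp)^N=b^N$. We also have $\ell(b^\sharp)-\ell(a^\sharp)=\ell(b)-\ell(a)$, by Lemma~\ref{lem:length}(i).
\end{proof}

\subsection{Odd reflections}

\begin{proposition}
Statement \textup{(S3)} holds.
\end{proposition}

\begin{proof}
Let $\alpha=\delta_j-\delta_{j+1}$ and $\eta=\eta_\alpha=s_{j+1}$. Note that $i^\eta=\eta i$. The algebras $\g_s$ and $\g_{s'}$ coincide, and so do their anti-involutions. Let $v$ be the highest weight vector of $L(b)$. If $(b,\alpha)=0$, then $v$ is also highest for $s'$. Otherwise $f_\alpha v$ is highest for $s'$, and its norm has sign $\eta\sgn(b,\alpha)$. In both cases $L(b)\cong L'(b')$, and
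\begin{equation}\label{eq:oddsig}
\sig L'(b')=\begin{cases}\sig L(b)&\text{if }(b,\alpha)=0,\\\eta\sgn(b,\alpha)\sig L(b)&\text{otherwise.}\end{cases}
\end{equation}
By Lemma~\ref{lem:length}(ii), both cases become the single identity
\begin{equation}\label{eq:oddL}
\bL'(b')=\eta i\,\bL(b).
\end{equation}

Fix $\eps$ with $\eps_1>\dots>\eps_j=\eps_{j+1}>\dots>\eps_r>0$. It lies in the closure of the cone for both $s$ and $s'$. For $t>0$ outside a countable set, $b+t\eps$ is $\alpha$-generic. Using such $t$, put
\[
\bN(b)=i^{\ell(b)}\lim_{t\to0^+}e^{-t\eps}\sig L(b+t\eps).
\]
If $(b,\alpha)\ne0$, then $M(b+t\eps)$ is simple, and $\bN(b)=\bM(b)$. If $(b,\alpha)=0$, then Lemma~\ref{lem:wall} with $\theta=\eta$ gives
\[
\sig L(b+t\eps)=\sum_{k\ge0}(-\eta)^k\sig M((b-k\alpha+t\eps)^+).
\]
So the limit exists, and $\bN(b)=\sum_k(-i)^k\bM(b-k\alpha)$ by Lemma~\ref{lem:length}(ii). Equivalently, $\bM(b)=\bN(b)+i\bN(b-\alpha)$. In view of \eqref{eq:ptilde}, the theorem for $s$ is thus equivalent to
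\begin{equation}\label{eq:N}
\bL(a)=\sum_b\tilde p_{ba}(i)\bN(b)\qquad\text{for all }a.
\end{equation}
The same holds for $s'$. Applying \eqref{eq:oddsig} to $b+t\eps$ gives $\bN'(b')=\eta i\,\bN(b)$. By this, \eqref{eq:oddL} and Proposition~\ref{prop:oddp}, the identities \eqref{eq:N} for $s$ and for $s'$ are equivalent.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Verma modules and real forms}\label{sec:verma}

It remains to compute $\sig M(a^+)$. We deform the weight to infinity and record the change at each wall, as Yee \cite{Yee05} did for Lie algebras. The signs of the changes now come from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:theta}
Formula \eqref{eq:theta} holds for every wall $(\alpha,k)$ and every $\alpha$-generic weight $a$ on it.
\end{proposition}

\begin{proof}
Put $b=a-k\alpha$. By Lemma~\ref{lem:wall}(i), the coefficient of $\sig M(b^+)$ in $\sig L(a)$ is $-\theta(a)$. By Theorem~\ref{thm:main} it is also $i^{\ell(b)-\ell(a)}p_{ba}(i)$. So \eqref{eq:theta} is equivalent to $p_{ba}(i)=-i$.

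Since $a$ is $\alpha$-generic, the integral root system of $a^N$ is a product. One factor is supported on the positions coming from the indices that occur in $\alpha$. The other factors are of type $A$ and are supported on the remaining blocks, where $a^N$ and $b^N$ agree. So $p_{ba}$ does not change if we delete all indices not occurring in $\alpha$.

If one index remains, then $r=1$. If $\alpha=\delta_j-\delta_h$, then all integral roots of $a^N$ are of type $A$, so $p_{ba}$ is a polynomial of type $A$ with $r=2$. If $\alpha=\delta_j+\delta_h$, negate the entries of $a^N$ and $b^N$ coming from the index $h$, and reverse their order. This identifies the positive integral roots with those for the type $A$ weight $(a_j,-a_h)$, and we are in the previous case. In all these cases \eqref{eq:theta} holds by Lemma~\ref{lem:wall}(ii). Hence $p_{ba}(i)=-i$.
\end{proof}

\begin{example}
Take type $A$ with $s=(1,1,-1)$, and let $\alpha=\delta_1-\delta_3$. Let $a=(0,x,0)$ with $x$ irrational. Then
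\[
\ell(a)-\ell(a-\alpha)=\sgn(x+1)-\sgn(x)-1.
\]
So $\theta(a)=1$ if $-1<x<0$, and $\theta(a)=-1$ otherwise. We can check this directly. Let $\lambda$ be a highest weight near $a-\rho$, and let $\lambda_1,\lambda_2$ be its pairings with the simple roots. With suitable scaling, the Gram matrix of $f_1f_2v$ and $f_2f_1v$ is
\[
-\begin{pmatrix}\lambda_2(\lambda_1+1)&\lambda_1\lambda_2\\\lambda_1\lambda_2&\lambda_1(\lambda_2+1)\end{pmatrix}.
\]
Its determinant is $\lambda_1\lambda_2(\lambda_1+\lambda_2+1)$. On the wall we have $\lambda_2=x$ and $\lambda_1=-x-1$, so the first entry is $x^2>0$. On the positive side of the wall, the small eigenvalue therefore has the sign of $-x(x+1)$. Thus non-integral roots do affect the answer, as they do through the orientation numbers in \eqref{eq:ALTV}.
\end{example}

Fix $a$, and choose $\eps\in\cC$ with coordinates linearly independent over $\QQ(a_1,\dots,a_r)$. For $t>0$ and $b\in a+Q$, any two roots having rational pairing with $b+t\eps$ are proportional. So if $b+t\eps$ lies on a wall $(\alpha,k)$, it is $\alpha$-generic.

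A \emph{chain} from $a$ consists of weights $a=a^0,a^1,\dots,a^m$, with $m\ge0$, and times $0<t_1<\dots<t_m$, subject to the following condition. For each $h$, the weight $a^{h-1}+t_h\eps$ lies on a wall $(\alpha,k)$, and $a^h=a^{h-1}-j_hk\alpha$. Here $j_h\ge1$, and $j_h=1$ unless $\alpha$ is isotropic. The \emph{weight} of the chain is
\[
\operatorname{wt}=\prod_{h=1}^m2\,(-1)^{(\ell(a^{h-1}+t_h\eps)-\ell(a^h+t_h\eps)+j_h)/2}.
\]
Only finitely many chains end at a given $a^m$.

\begin{theorem}\label{thm:verma}
For every $a\in\h^*$,
\[
\sig M(a^+)=\frac{\prod_{\alpha\in\Phi^+\text{ odd}}(1+\eta_\alpha e^{-\alpha})}{\prod_{\alpha\in\Phi^+\text{ even}}(1-\eta_\alpha e^{-\alpha})}\ \sum_{\text{chains from }a}\operatorname{wt}\cdot e^{a^m-\rho}.
\]
\end{theorem}

\begin{proof}
Let $D$ be the quotient of products in the statement. For $b\in a+Q$ and $t\ge0$, put $F(b,t)=e^{-t\eps}\sig M((b+t\eps)^+)$. Each coefficient of $F(b,t)$ is a right-continuous step function of $t$, with finitely many jumps.

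We first let $t\to\infty$. The pairing of PBW monomials of lengths $d$ and $d'$ in $M(b+t\eps)$ is a polynomial in $t$ of degree at most $\min(d,d')$. When $d=d'$, the coefficient of $t^d$ vanishes unless the monomials are equal. In that case it is a positive multiple of $\prod\eta_\alpha(\eps,\alpha)$, the product being over the factors $f_\alpha$ of the monomial. After scaling each monomial by $t^{-d/2}$, the Gram matrix thus tends to a non-degenerate diagonal matrix. Hence $F(b,\infty)=De^{b-\rho}$.

Now let $x=b+t\eps$ lie on a wall $(\alpha,k)$. By Lemma~\ref{lem:wall}(i),
\[
\sig M(x^+)-\sig M(x^-)=2\theta(x)\sig L(x-k\alpha).
\]
If $\alpha$ is not isotropic, then $L(x-k\alpha)$ is a Verma module. If $\alpha$ is isotropic, we expand $\sig L(x-\alpha)$ by using the lemma repeatedly. By Proposition~\ref{prop:theta}, in both cases
\[
\sig M(x^+)-\sig M(x^-)=-\sum_j2(-1)^{(\ell(x)-\ell(x-jk\alpha)+j)/2}\sig M((x-jk\alpha)^+),
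\]
where $j$ runs over the values allowed in a chain. Now $F(b,t_0)$ is $De^{b-\rho}$ minus the sum of the jumps at times $t>t_0$. Iterating this identity from $F(a,0)$ gives the formula. The iteration terminates in each coefficient, since every step lowers the weight.
\end{proof}

Finally we pass to Hermitian forms. A real form with compact Cartan subalgebra is described by a conjugate-linear anti-involution $*$ of $\g\otimes\mathbb C$ that fixes $\h$ pointwise. A simple highest weight module has a non-zero $*$-contravariant Hermitian form only if its highest weight is real. For simple $\alpha$ we have $e_\alpha^*=c_\alpha f_\alpha$. The scalar $c_\alpha$ is real, because $[e_\alpha,e_\alpha^*]$ is fixed by $*$. Let $\chi\colon Q\to\{\pm1\}$ be the character with $\chi(\alpha)=\sgn c_\alpha$ for simple $\alpha$.

\begin{corollary}\label{cor:real}
Let $a\in\h^*$ and $\beta\in Q$. Give $L(a)\otimes\mathbb C$ the $*$-contravariant Hermitian form that is positive on the highest weight vector. Its signature on the weight space of weight $a-\rho-\beta$ is $\chi(\beta)$ times the coefficient of $e^{a-\rho-\beta}$ in
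\[
\sum_{a-\beta\le b\le a}i^{\ell(b)-\ell(a)}p_{ba}(i)\sig M(b^+),
\]
where $\sig M(b^+)$ is given by Theorem~\ref{thm:verma}.
\end{corollary}

\begin{proof}
Write $\beta=\sum m_\alpha\alpha$ in terms of simple roots. The weight space is spanned by monomials in the simple $f_\alpha$ applied to the highest weight vector. Their Gram matrix for $*$ is their Gram matrix for $\dagger$ multiplied by $\prod c_\alpha^{-m_\alpha}$. This scalar has sign $\chi(\beta)$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
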